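\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Three-dimensional symmetric designs: a short proof]{A short existence proof for five families of three-dimensional symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bahmanian, Kr\v{c}adinac, Reli\'{c}, and Suda obtained three-dimensional symmetric designs of propriety~$3$ from symmetric designs, doubly regular tournaments, Hadamard matrices, regular Hadamard matrices, and association schemes on triples. We give a short proof of their theorem. The two Hadamard families come from one new formula, whose verification uses only the orthogonality of rows and columns. It needs neither normalization nor regularity, and it gives $v^2+1$ parameter sets from any Hadamard matrix of order~$v^2$. The two product constructions are reduced to reading off the diagonal of a matrix. As a by-product, we prove an embedding conjecture of the same authors.
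\end{abstract}

\maketitle

\section{Introduction}

Higher-dimensional Hadamard matrices go back to Shlichta~\cite{PS79}, and higher-dimensional symmetric designs to de~Launey~\cite{WdL90}; see \cite{BS, KPT25} for recent work. This note concerns the following problem of Bahmanian, Kr\v{c}adinac, Reli\'{c}, and Suda~\cite{BKRS}. The integer $v$ is always at least~$2$.

\begin{problem}\label{prob}
For which $(v,k,\lambda)$ is there a $v\times v\times v$ array over $\{0,1\}$ in which all layers have $k$ ones, and any two distinct parallel layers have $\lambda$ ones in common?
\end{problem}

We first fix the terminology. A \emph{layer} of a three-dimensional array is the matrix left after fixing one coordinate, and layers are \emph{parallel} if the fixed coordinate is the same. The \emph{scalar product} $\langle X,Y\rangle$ of two layers is the sum of the products of corresponding entries. We write $I$ for the identity matrix and $J$ for an all-one matrix or array. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

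\begin{definition}[\cite{BKRS}]
An array as in Problem~\ref{prob} is a \emph{three-dimensional symmetric design of propriety~$3$}, or briefly a \emph{$\C^3_3(v,k,\lambda)$-cube}.
\end{definition}

An ordinary \emph{symmetric $(v,k,\lambda)$ design} is given by a $v\times v$ incidence matrix~$A$ over $\{0,1\}$ with $AA^\top=A^\top A=(k-\lambda)I+\lambda J$. Taking row sums gives
\begin{equation}\label{basic}
k(k-1)=\lambda(v-1).
\end{equation}
If $(v,k,\lambda)=(4t-1,2t-1,t-1)$ and $A+A^\top=J-I$, the design is a \emph{doubly regular tournament}. A \emph{Hadamard matrix} is a square matrix over $\{1,-1\}$ with orthogonal rows, and hence orthogonal columns. It is \emph{regular} if all its row and column sums agree. Association schemes on triples are recalled in Section~\ref{secast}. The main result of~\cite{BKRS} is as follows.

\begin{theorem}[{\cite[Theorem~1.3]{BKRS}}]\label{main}
\leavevmode
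\begin{enumerate}[label=\textup{(\roman*)}]
\item A symmetric $(v,k,\lambda)$ design yields a $\C^3_3(v,vk,v\lambda)$-cube, as well as a $\C^3_3(v,K_i,\Lambda_i)$-cube for each $i\in\{0,1\}$, with
\begin{alignat*}{2}
K_0&=k(3v+4\lambda-6k), &\qquad \Lambda_0&=k(v-4\lambda-2)+2\lambda(2\lambda+1),\\
K_1&=k(3v+4\lambda-2k)-4v\lambda, &\qquad \Lambda_1&=k(v-4\lambda+2)+2\lambda(2\lambda-1).
\end{alignat*}
\item A doubly regular tournament of order $4t-1$ yields a $\C^3_3(4t-1,K_i,\Lambda_i)$-cube for each $i\in\{0,1\}$, with
\begin{alignat*}{2}
K_0&=(2t-1)(4t+3), &\qquad \Lambda_0&=(2t-1)(2t+3),\\
K_1&=2(4t^2-5t+2), &\qquad \Lambda_1&=4(t-1)^2.
\end{alignat*}
\item A Hadamard matrix of order $v^2$ yields a $\C^3_3(v^3,\,v^4(v^2-1)/2,\,v^4(v^2-2)/4)$-cube.
\item A regular Hadamard matrix of order $v^2$ yields a $\C^3_3(v^3,\,v^3(v^3-1)/2,\,v^3(v^3-2)/4)$-cube.
\item A symmetric association scheme on triples of order $v$ yields a family of $\C^3_3(v,k,\lambda)$-cubes, with $k$ and $\lambda$ determined by its intersection numbers.
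\end{enumerate}
\end{theorem}

Our proof differs most from the original in parts (iii) and~(iv). In~\cite{BKRS}, rank-one cubes made from the rows of a Hadamard matrix are substituted into a layer-rainbow Latin cube. The resulting layer sums depend on the row sums of the matrix, so normalized and regular matrices are treated separately. We use a different array, given by the single formula~\eqref{had}. Its layer sums do not depend on the Hadamard matrix at all. Parts (iii) and~(iv) become two values of a free parameter, and the word ``regular'' can be deleted from~(iv).

Building large Hadamard matrices from the rank-one matrices of the rows of a small one is an idea of Kharaghani~\cite{HK85}. Bahmanian and Suda~\cite{BS} carried it to higher dimensions, obtaining in particular three-dimensional Hadamard matrices of order $v^3$ from Hadamard matrices of order~$v^2$. Formula~\eqref{had} belongs to this line of work, and its orthogonality argument has the same two steps as that of \cite[Theorem~4.11]{BKRS}. What is new, as far as we know, is the sign factor that prescribes the layer sums.

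For parts (i), (ii), and~(v) we keep the arrays of~\cite{BKRS}. The two long expansions of sums in \cite[Theorems~4.6 and~4.8]{BKRS} are replaced by one short lemma, and the identity for the square of a tournament matrix used there is not needed. The first claim of~(i) and part~(v) are the counts of~\cite{BKRS} in condensed form, the latter without the ternary algebra. The only outside result we use is K\"onig's theorem~\cite{DK16}: a regular bipartite graph of positive degree has a perfect matching.

Section~\ref{sec2} contains the whole proof of Theorem~\ref{main}, and also a proof of \cite[Conjecture~5.3]{BKRS} on subcubes. Section~\ref{sec3} closes with an open problem.

\section{Five families of three-dimensional symmetric designs}\label{sec2}

We begin with the first claim of Theorem~\ref{main}~(i), using the cyclic case of \cite[Theorem~4.1]{BKRS}.

\begin{proposition}\label{cyclic}
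If $A$ is an incidence matrix of a symmetric $(v,k,\lambda)$ design, indexed by~$\Z_v$, then $B(x,y,z)=A(x,y+z)$ is a $\C^3_3(v,vk,v\lambda)$-cube.
\end{proposition}

\begin{proof}
The layers at $x$ and $x'$ have scalar product $v\,(AA^\top)(x,x')$, and those at $y$ and $y'$ have scalar product $\sum_z (A^\top A)(y+z,y'+z)$. Both are $vk$ for equal indices and $v\lambda$ otherwise. The roles of $y$ and $z$ are symmetric.
\end{proof}

For the rest of (i)--(iv) we work with signs. Following~\cite{BKRS}, call a $v\times v\times v$ array over $\{1,-1\}$ \emph{$(\alpha,\beta)$-nice} if all layers have sum~$\alpha$ and distinct parallel layers have scalar product~$\beta$. The next observation is \cite[Lemma~4.4]{BKRS}.

\begin{lemma}\label{signs}
If $C$ is $(\alpha,\beta)$-nice of order $v$, then $(J-C)/2$ is a $\C^3_3(v,K,\Lambda)$-cube with $K=(v^2-\alpha)/2$ and $\Lambda=K-(v^2-\beta)/4$.
\end{lemma}

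\begin{proof}
Parallel layers $X,Y$ of $C$ satisfy $\langle J-X,J-Y\rangle=v^2-2\alpha+\langle X,Y\rangle$. The last term is $v^2$ for a layer with itself and $\beta$ otherwise.
\end{proof}

\subsection{Product constructions}

The arrays in the next lemma are those of \cite[Theorems~4.6 and~4.8]{BKRS}. They are modelled on the product construction of Yang~\cite{YXY86} and de~Launey~\cite{WdL87}.

\begin{lemma}\label{triangle}
Let $S$ be a square matrix over $\{1,-1\}$ in which any two distinct rows, and any two distinct columns, have scalar product~$\gamma$. Let $T\in\{S,S^\top\}$. If all diagonal entries of $S^2T$ equal~$\alpha$, then
\[
C(x,y,z)=S(x,y)\,S(y,z)\,T(z,x)
\]
is $(\alpha,\gamma^2)$-nice.
\end{lemma}

\begin{proof}
The layer sums in the three directions are the diagonal entries of $SST$, $STS$, and $TSS$. These matrices coincide because $SS^\top=S^\top S$. In the scalar product of two distinct parallel layers, the factor not involving the fixed coordinate is squared and disappears. What remains is a product of two scalar products of distinct rows or columns of~$S$. For instance,
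\[
\sum_{y,z}C(x,y,z)C(x',y,z)=\sum_y S(x,y)S(x',y)\cdot\sum_z T(z,x)T(z,x')=\gamma^2. \qedhere
\]
\end{proof}

Let $A$ be an incidence matrix of a symmetric $(v,k,\lambda)$ design, and put $S=J-2A$ and $n=k-\lambda$. Distinct rows of $A$ differ in $2n$ positions, and so do distinct columns. Hence $S$ satisfies the first hypothesis of Lemma~\ref{triangle} with $\gamma=v-4n$. The two choices of $T$ give parts (i) and~(ii).

\begin{proof}[Proof of Theorem~\ref{main}~\textup{(i)}]
The first claim is Proposition~\ref{cyclic}. For the second, take $T=S^\top$, so that
\[
S^2T=S(4nI+\gamma J)=4nS+\gamma(v-2k)J.
\]
Put $\sigma=(-1)^i$. If $0<k<v$, the positions of $\sigma$ in $S$ form a regular bipartite graph of positive degree. By K\"onig's theorem we may order the columns so that $S$ has constant diagonal~$\sigma$. If $k\in\{0,v\}$, then $n=0$ and the diagonal of $S$ does not matter. In either case Lemma~\ref{triangle} applies with $\alpha=4n\sigma+(v-4n)(v-2k)$, and Lemma~\ref{signs} gives
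\[
K=kv+2n(v-2k-\sigma),\qquad \Lambda=K-2n(v-2n)=kv-2n(2\lambda+\sigma).
\]
Substituting $n=k-\lambda$ gives $\Lambda=\Lambda_i$ and $K-K_i=2\sigma\big(k(k-1)-\lambda(v-1)\big)$, which is zero by~\eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~\textup{(ii)}]
Take $T=S$. Here $v=4t-1$, $\gamma=-1$, and $S=I+N$, where $N$ is skew-symmetric with entries $\pm1$ off the diagonal. The skew-symmetric matrices $N$ and $N^3$ have zero diagonal, while $N^2$ has diagonal $1-v$. Thus $S^3=I+3N+3N^2+N^3$ has diagonal $4-3v$. By Lemma~\ref{triangle}, $C$ is $(4-3v,1)$-nice, and so $-C$ is $(3v-4,1)$-nice. Lemma~\ref{signs} gives
\[
(K,\Lambda)=\Big(\frac{(v-1)(v+4)}{2},\,\frac{(v-1)(v+7)}{4}\Big)
\quad\text{and}\quad
\Big(\frac{v^2-3v+4}{2},\,\frac{(v-3)^2}{4}\Big).
\]
For $v=4t-1$, these are $(K_0,\Lambda_0)$ and $(K_1,\Lambda_1)$.
\end{proof}

\subsection{A construction using Hadamard matrices}

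Parts (iii) and~(iv) of Theorem~\ref{main} are the cases $s=0$ and $s=v(v-1)/2$ of the following theorem.

\begin{theorem}\label{tmhad}
If a Hadamard matrix $H$ of order $v^2$ exists, then for every integer $s$ with $0\le s\le v^2$ there is a cube in
\[
\C^3_3\big(v^3,\; v^4(v^2-1)/2+sv^2,\; v^4(v^2-2)/4+sv^2\big).
\]
\end{theorem}

\begin{proof}
Index the rows and columns of $H$ by $G=\Z_v\times\Z_v$, and let $f:G\to\{1,-1\}$ take the value $-1$ exactly $s$ times. For $b=(b_1,b_2)\in G$, put $\theta b=(b_2,b_1+b_2)$. Both $\theta b$ and $\theta b-b=(b_2-b_1,b_1)$ run through $G$ as $b$ does. Define an array with index set $G\times\Z_v$ by
\begin{equation}\label{had}
C\big((a,p),(b,q),(c,r)\big)=f(a+\theta b)\,H(\ell,a+b)\,H(\ell,c),\qquad \ell=(p+r,\,q+r).
\end{equation}
When one of $p,q,r$ is fixed and the other two vary, $\ell$ runs once through~$G$. Changing just one of $p,q,r$ changes~$\ell$. By Lemma~\ref{signs}, it suffices to show that $C$ is $(v^2(v^2-2s),0)$-nice.

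Consider any layer. Summing \eqref{had} over the two free variables among $p,q,r$ gives $v^2f(a+\theta b)\,[a+b=c]$, since the columns of $H$ are orthogonal. On the solutions of $a+b=c$ with one of $a,b,c$ fixed, the element $a+\theta b=c+(\theta b-b)$ runs once through~$G$. The layer sum is therefore $v^2\sum_{g\in G}f(g)=v^2(v^2-2s)$.

Now take two distinct parallel layers, and use primes for the second. For the layers at $(a,p)$ and $(a',p')$, the scalar product is
\[
\sum_b f(a+\theta b)f(a'+\theta b)\sum_{q,r}H(\ell,a+b)H(\ell',a'+b)\sum_c H(\ell,c)H(\ell',c).
\]
If $p\ne p'$, then $\ell\ne\ell'$ and the innermost sum vanishes. If $p=p'$, that sum is constant, and the sum over $q,r$ vanishes because the columns $a+b$ and $a'+b$ are distinct. The values of $f$ played no role, so the same argument covers the second coordinate. For the layers at $(c,r)$ and $(c',r')$, the factor $f$ is squared and the scalar product is
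\[
\sum_{p,q}H(\ell,c)H(\ell',c')\sum_{a,b}H(\ell,a+b)H(\ell',a+b).
\]
Again the inner sum vanishes if $r\ne r'$. If $r=r'$, it is constant, and the outer sum vanishes because $c\ne c'$.
\end{proof}

\begin{remark}\textup{
The tables of $a+b$ and $a+\theta b$ are orthogonal Latin squares, obtained by the automorphism method of Mann~\cite{HM42}, and $\ell$ is a particular layer-rainbow cube. In these coordinates, the array of \cite[Theorem~4.11]{BKRS} is $H(\ell,a)H(\ell,b)H(\ell,c)$. Its layer at $(a,p)$ has sum $\sum_\ell H(\ell,a)\rho_\ell^2$, where $\rho_\ell$ is the sum of row $\ell$ of~$H$. With two factors of $H$ in place of three, the sum over $\ell$ is a scalar product of columns, which is why no row sums appear above.
}\end{remark}

Formula~\eqref{had} can be restricted to subgroups, and this produces subcubes. Part~(i) below is \cite[Theorem~4.14]{BKRS}, derived there from embedding theorems for Hadamard matrices and layer-rainbow cubes. Part~(ii) proves \cite[Conjecture~5.3]{BKRS}, without its regularity hypothesis.

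\begin{corollary}\label{embed}
Suppose that a Hadamard matrix $H$ of order $v^2$ exists.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some cube in $\C^3_3(v^6,\,v^8(v^4-1)/2,\,v^8(v^4-2)/4)$ has a subcube in\\ $\C^3_3(v^3,\,v^4(v^2-1)/2,\,v^4(v^2-2)/4)$.
\item Some cube in $\C^3_3(v^6,\,v^6(v^6-1)/2,\,v^6(v^6-2)/4)$ has a subcube in\\ $\C^3_3(v^3,\,v^3(v^3-1)/2,\,v^3(v^3-2)/4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Identify $\Z_v$ with the subgroup of order $v$ in $\Z_{v^2}$, so that $G$ is a subgroup of $G'=\Z_{v^2}\times\Z_{v^2}$. One of the Hadamard matrices $\pm H\otimes H$ has $H$ as a block. Call it $H'$, and index it by $G'$ so that it restricts to $H$ on $G\times G$. Let $s=s'=0$ for~(i), and $s=\binom{v}{2}$, $s'=\binom{v^2}{2}$ for~(ii). Since $0\le s'-s\le v^4-v^2=|G'\setminus G|$, the function $f$ extends to $f':G'\to\{1,-1\}$ with exactly $s'$ values~$-1$. The array~\eqref{had} built from $H'$ and $f'$, restricted to indices in $G\times\Z_v$, is the array built from $H$ and~$f$.
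\end{proof}

\subsection{A construction using association schemes on triples}\label{secast}

An \emph{association scheme on triples} of order~$v$, in the sense of Mesner and Bhattacharya~\cite{MB90}, is a certain partition $R_0,\ldots,R_m$ of $\Omega^3$, where $|\Omega|=v$. We need only two of its axioms.
\begin{enumerate}[label=(\alph*)]
\item The classes $R_0,R_1,R_2,R_3$ consist of the triples $(x,x,x)$, $(x,y,y)$, $(x,y,x)$, $(x,x,y)$, respectively, where $x\ne y$.
\item There are \emph{intersection numbers} $p^\ell_{ijr}$ such that, for each $(x,y,z)\in R_\ell$, exactly $p^\ell_{ijr}$ points $w$ satisfy $(w,y,z)\in R_i$, $(x,w,z)\in R_j$, and $(x,y,w)\in R_r$.
\end{enumerate}
The scheme is \emph{symmetric} if each of $R_4,\ldots,R_m$ is invariant under all permutations of the coordinates. The next proposition gives the family of \cite[Theorem~4.15]{BKRS}. It proves part~(v), and so completes the proof of Theorem~\ref{main}.

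\begin{proposition}
In a symmetric association scheme on triples of order $v$, let $E\subseteq\{0,\ldots,m\}$ contain all or none of $1,2,3$. Then the indicator function of $U=\bigcup_{i\in E}R_i$ is a $\C^3_3(v,\mu_0,\mu_1)$-cube, where
\[
\mu_e=\sum_{\ell=0}^m\Big(\sum_{i,j=0}^m p^e_{ij\ell}\Big)\Big(\sum_{i,j\in E}\,\sum_{r=0}^m p^\ell_{ijr}\Big).
\]
\end{proposition}

\begin{proof}
The set $U$ is invariant under permutations of the coordinates. Hence, in any direction, the scalar product of the layers at $x$ and $y$ counts the pairs $(z,w)$ with $(w,y,z)\in U$ and $(x,w,z)\in U$. Put $e=[x\ne y]$, so that $(x,y,y)\in R_e$. By~(b) for this triple, the first bracket counts the points $z$ with $(x,y,z)\in R_\ell$. By~(b) for $(x,y,z)$, the second bracket counts the choices of $w$ for each such~$z$.
\end{proof}

\section{Concluding remarks}\label{sec3}

An $(\alpha,0)$-nice array is a three-dimensional Hadamard matrix with constant layer sums, so it is an analogue of a regular Hadamard matrix. In two dimensions, the order determines the row sum up to sign. In three dimensions it does not determine the layer sum: if $v^2$ is the order of a Hadamard matrix, then formula~\eqref{had} realizes, in order~$v^3$, every multiple of $2v^2$ between $-v^4$ and~$v^4$. On the other hand, for an array of order $u$, Bessel's inequality applied to $J$ and $u$ parallel layers gives $\alpha^2\le u^3$. For $u=v^3$ this reads $|\alpha|\le v^{9/2}$, which leaves a gap.

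\begin{problem}
Determine the pairs $(u,\alpha)$ for which an $(\alpha,0)$-nice array of order $u$ exists.
\end{problem}

\end{document}
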